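\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\hc}{h^{\mathrm{CNT}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Entropy of free products]{Dynamical entropy for free products of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
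We compute the Sauvageot--Thouvenot entropy of an arbitrary free product of state preserving automorphisms of von Neumann algebras. The main tool is a truncation of the reduced free product. For ergodic automorphisms the entropy is the supremum of the entropies of the factors, and for injective factors the same holds for the Connes--Narnhofer--Thirring entropy. We also show that this formula fails without ergodicity: a free product of two automorphisms of finite entropy can have infinite entropy.
\end{abstract}

\maketitle

\section{Introduction}

In noncommutative ergodic theory, the Kolmogorov--Sinai entropy is replaced by the entropy of Connes and St{\o}rmer \cite{CS} and by its two extensions to arbitrary invariant states. One extension, $\hc$, is due to Connes, Narnhofer and Thirring \cite{CNT}. The other, $h$, is due to Sauvageot and Thouvenot \cite{ST}. They agree on nuclear $C^*$-algebras and on injective von Neumann algebras. There is also a topological entropy $ht$, introduced by Voiculescu \cite{Voi} and extended to exact $C^*$-algebras by Brown \cite{Br}. A basic question about each of these invariants is its behavior under products. The entropy of a product of two classical systems is the sum of their entropies. For free products, the known results point to the maximum.

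St{\o}rmer \cite{St} proved that the free shift has entropy zero. Choda \cite{Ch} showed that taking the free product with a free shift does not change $h$. Later, Brown, Dykema and Shlyakhtenko \cite{BDS} obtained the formula $ht(\alpha_1*\alpha_2)=\max\{ht(\alpha_1),ht(\alpha_2)\}$ for exact $C^*$-algebras. Since $\hc\leq ht$ by \cite{Dy2}, their theorem also gives the entropy of the free product state when each factor has an exact $C^*$-model on which $ht=\hc$. Otherwise it gives only an upper bound, which is influenced by all the invariant states of the models. To our knowledge, it has remained open how to compute the entropy of the free product state in general, and in particular whether
\begin{equation}\label{question}
h_{\phi_1*\phi_2}(\alpha_1*\alpha_2)=\max\{h_{\phi_1}(\alpha_1),h_{\phi_2}(\alpha_2)\}.
\end{equation}

The purpose of this paper is to solve this problem. We show that \eqref{question} is true for ergodic automorphisms of arbitrary von Neumann algebras, and that it is false in general, even for commutative factors. The correct formula involves a local version of the entropy. Let $\alpha$ be an automorphism which preserves a faithful normal state, and let $K$ be the von Neumann algebra generated by its eigenoperators. We construct invariant central projections $z_t(\alpha)\in K$, $t\geq0$, which describe where the entropy exceeds $t$. For a classical system, $z_t(\alpha)$ is the union of the ergodic components of entropy greater than $t$. Our main result, Theorem \ref{Main}, states that every free product $(\phi,\alpha)=*_i(\phi_i,\alpha_i)$ satisfies
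$$h_\phi(\alpha)=\int_0^\infty\phi\Big(c_K\Big(\bigvee_i z_t(\alpha_i)\Big)\Big)\,dt,$$
where $c_K$ is the central support in $K$. No exactness or injectivity is assumed. For $\hc$ we obtain \eqref{question} for ergodic automorphisms of injective algebras, and the same counterexamples. In the remaining cases the integral is an upper bound for $\hc$, and we do not claim equality.

The method resembles Liu's construction of mixed independence relations \cite{Liu}. There, left and right regular representations act on one reduced free product space, together with projections which truncate that space. The entropy $h$ is defined by couplings with classical processes. To bound it from below, we put the process into a right face. To bound it from above, we adjoin truncating projections to the left faces and extend the coupling to this mixed system. The projections single out subspaces on which one factor acts at the end of the words while the free product acts in front of it, much as a free face acts in front of a Boolean face in \cite[Section 3]{Liu}. Only these subspaces carry entropy. Toeplitz type enlargements of free products were used earlier in \cite{DS,BDS}, and the isometry which we construct is a variant of Popescu's Poisson kernel \cite{Po}.

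The paper is organized as follows. In Section 2, we recall reduced free products and the entropy of Sauvageot and Thouvenot. In Section 3, we study the information rate of a coupling. In Section 4, we define the projections $z_t(\alpha)$ and express the entropy in terms of them. In Section 5, we use truncations to approximate a coupling of a free product by couplings induced from the factors. In Section 6, we prove the main theorem. In Section 7, we give applications and counterexamples.

\section{Preliminaries}

All $C^*$-algebras are unital, and $\otimes$ denotes their minimal tensor product. We write u.c.p.\ for unital completely positive, and $[L]$ for the closed linear span of a set $L$ of vectors. The \emph{pure point subspace} of a unitary is the closed span of its eigenvectors.

\medskip
{\bf Reduced free products:} We follow the notation of \cite{Liu}; see \cite{VDN} for details. Let $I$ be an index set with $0\notin I$. For $i\in I$, let $A_i$ be a $C^*$-algebra, let $\phi_i$ be a state with faithful GNS representation on $(H_i,\xi_i)$, and let $\alpha_i$ be an automorphism preserving $\phi_i$. Let $u_i$ be the unitary $a\xi_i\mapsto\alpha_i(a)\xi_i$. Put $H_i^\circ=H_i\ominus\C\xi_i$ and
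$$\X=\C\xi\oplus\bigoplus_{n\geq1}\ \bigoplus_{i_1\neq i_2\neq\cdots\neq i_n}H_{i_1}^\circ\otimes\cdots\otimes H_{i_n}^\circ .$$
Let $\X(\ell,i)$ be the sum of $\C\xi$ and the summands with $i_1\neq i$. Let $\X(r,i)$ be the sum of $\C\xi$ and the summands with $i_n\neq i$. The natural identifications
$$\X=H_i\otimes\X(\ell,i)=\X(r,i)\otimes H_i$$
give the left and right representations $\lambda_i(T)=T\otimes1$ and $\rho_i(T)=1\otimes T$ of $\BB(H_i)$. The reduced free product $A$ is generated by the algebras $\lambda_i(A_i)$, which we identify with $A_i$, and $\phi$ is the vector state of $\xi$. The unitary $u=1\oplus\bigoplus u_{i_1}\otimes\cdots\otimes u_{i_n}$ implements the \emph{free product automorphism} $\alpha=*_i\alpha_i$ of $A$.

We use two truncations. The first is the projection $Q_i$ onto $\X(\ell,i)$. It commutes with $u$, and
\begin{equation}\label{Q}
(1-Q_i)(1-Q_j)=0\quad(i\neq j),\qquad Q_iaQ_i=\phi_i(a)Q_i\quad(a\in A_i).
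\end{equation}
For the second, let $p_\xi$ be the projection of $\X(r,i)$ onto $\C\xi$. On $\X(r,i)\otimes H_i$ we have
\begin{equation}\label{right}
\begin{aligned}
\lambda_j(a)&=\lambda_j(a)|_{\X(r,i)}\otimes1\qquad(j\neq i),\\
\lambda_i(a)&=\lambda_i(a)|_{\X(r,i)\ominus\C\xi}\otimes1+p_\xi\otimes a .
\end{aligned}
\end{equation}
Hence $A\subset\BB(\X(r,i))\otimes A_i$, and $\alpha$ is the restriction of $\Ad u\otimes\alpha_i$. The compression by $p_\xi\otimes1$, which is the Boolean projection of \cite{Liu}, is an equivariant conditional expectation $E_i:A\to A_i$.

We speak of the \emph{von Neumann case} when each $A_i=M_i$ is a von Neumann algebra and $\phi_i$ is faithful and normal. Then $\phi$ is faithful on $M=A''$, and $\alpha$ and $E_i$ extend normally to $M$. The modular group of $\phi$ restricts to that of $\phi_i$. The modular conjugations satisfy $J\lambda_i(a)J=\rho_i(J_iaJ_i)$ for $a\in M_i$, so that $\rho_i(M_i')\subset M'$.

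\medskip
{\bf Conditional entropy:} Let $S(\psi\|\omega)$ be Araki's relative entropy of two positive functionals on a $C^*$-algebra. For density matrices it equals $\operatorname{Tr}\psi(\log\psi-\log\omega)$. We use the following standard properties, see \cite[Chapter 5]{OP} and \cite[Chapter 2]{NS}.
\begin{itemize}
\item[(S1)] $S(\psi\circ\theta\|\omega\circ\theta)\leq S(\psi\|\omega)$ for every u.c.p.\ map $\theta$.
\item[(S2)] $S$ is homogeneous of degree one, jointly convex and jointly weak$^*$ lower semicontinuous. If $\psi\leq\omega$, then $S(\psi\|\omega)\leq0$.
\item[(S3)] If $\psi=\sum_p\psi_p$ is a finite sum, then $\sum_pS(\psi_p\|\omega)=\sum_pS(\psi_p\|\psi)+S(\psi\|\omega)$.
\item[(S4)] For normal functionals on a von Neumann algebra, $S$ is unchanged by restriction to a weakly dense $C^*$-subalgebra.
\end{itemize}
For a finite family $(\psi_p)_{p\in P}$ of positive functionals with sum $\psi$, put
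$$H\big((\psi_p)_p\big)=-\sum_pS(\psi_p\|\psi).$$
This quantity is nonnegative and weak$^*$ upper semicontinuous, and it does not decrease when the family is composed with a u.c.p.\ map. Restricting to the scalars, we get $H((\psi_p)_p)\leq\psi(1)\log|P|$.

\begin{lemma}\label{chain}
Let $(\psi_{pq})$ be a finite family of positive functionals with sum $\psi$, where $p\in P$. Put $\psi_{p\cdot}=\sum_q\psi_{pq}$ and $\psi_{\cdot q}=\sum_p\psi_{pq}$. Then
\begin{itemize}
\item[(a)] $H((\psi_{pq})_{p,q})=H((\psi_{p\cdot})_p)+\sum_pH((\psi_{pq})_q)$,
\item[(b)] $\sum_pH((\psi_{pq})_q)\leq H((\psi_{\cdot q})_q)\leq\sum_pH((\psi_{pq})_q)+\psi(1)\log|P|$.
\end{itemize}
Moreover, if $(\psi_q)$ is a family on $\BB(\C^m)\otimes B$ with sum $\psi$, then
\begin{itemize}
\item[(c)] $H((\psi_q)_q)\leq H((\psi_q|_B)_q)\leq H((\psi_q)_q)+2\psi(1)\log m$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply (S3) to $\psi_{p\cdot}=\sum_q\psi_{pq}$ with $\omega=\psi$, and sum over $p$. The first inequality in (b) follows from convexity and homogeneity. By (a) with $p$ and $q$ exchanged, $H((\psi_{\cdot q})_q)\leq H((\psi_{pq})_{p,q})$. Together with (a), this gives the second inequality.

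The first inequality in (c) is (S1). The average of $\psi_q$ under conjugation by the $m^2$ Weyl unitaries of $\C^m$ is $\operatorname{tr}\otimes\psi_q|_B$. By (S1) and then (b),
$$H((\psi_q|_B)_q)\leq H((\operatorname{tr}\otimes\psi_q|_B)_q)\leq H((\psi_q)_q)+\psi(1)\log m^2. \qedhere$$
\end{proof}

{\bf Dynamical entropy:} Let $\beta$ be an automorphism of a $C^*$-algebra $B$. For a finite alphabet $F$, let $\Omega=F^{\Z}$ and let $\sigma$ be the shift on $C(\Omega)$. For $w\in F^n$, let $1_w$ be the indicator function of the event that the coordinates $0,\dots,n-1$ spell $w$.

\begin{definition}
A \emph{coupling} of $(B,\beta)$ is a positive functional $\kappa$ on $B\otimes C(\Omega)$ which is invariant under $\beta\otimes\sigma$. Its \emph{marginal} is its restriction to $B$, and $\mu_\kappa$ is its restriction to $C(\Omega)$. We put
$$H_n(\kappa)=H\big((\kappa(\,\cdot\otimes1_w))_{w\in F^n}\big).$$
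\end{definition}

By invariance and Lemma \ref{chain}(a),(b), the sequence $H_n(\kappa)$ is subadditive. Regarding $\mu_\kappa$ as a coupling of $\C$, we put $h(\mu_\kappa)=\lim_nH_n(\mu_\kappa)/n$. For a state $\kappa$, this is the Kolmogorov--Sinai entropy of the shift.

\begin{definition}[\cite{ST}]
The \emph{entropy} of $\beta$ with respect to an invariant state $\psi$ is
$$h_\psi(\beta)=\sup\{h(\mu_\kappa)-H_1(\kappa)\},$$
where the supremum is over all finite alphabets and all couplings with marginal $\psi$.
\end{definition}

In \cite{ST} one couples with an arbitrary measure preserving system and chooses a finite partition of it. Passing to the factor generated by that partition gives the form above. About $\hc$ we need only the following facts, see \cite{CNT,ST} and \cite[Chapters 3 and 5]{NS}.
\begin{itemize}
\item[(E1)] $\hc_\psi(\beta)\leq h_\psi(\beta)$. Equality holds if $B$ is nuclear, or if $B$ is an injective von Neumann algebra and $\psi$ is normal.
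\item[(E2)] $\hc_\psi$ does not increase under restriction to an invariant subalgebra which is the range of a $\psi$-preserving conditional expectation.
\item[(E3)] For commutative $B$, both entropies equal the Kolmogorov--Sinai entropy.
\end{itemize}

\section{Information rate of couplings}

In this section, we replace the quantity $h(\mu_\kappa)-H_1(\kappa)$ by one which is additive in $\kappa$. We then show that a type I tensor factor contributes nothing to it.

\begin{definition}
The \emph{information rate} of a coupling $\kappa$ is
$$R(\kappa)=h(\mu_\kappa)-\lim_{n\to\infty}\frac1nH_n(\kappa).$$
\end{definition}

The rate does not change when the alphabet is enlarged. Thus finitely many couplings may always be taken to have the same alphabet. Part (3) below is essentially contained in \cite{ST}, and we include its proof for completeness.

\begin{proposition}\label{rate}
Let $\kappa,\kappa'$ be couplings of $(B,\beta)$ with alphabet $F$.
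\begin{enumerate}
\item $R$ is homogeneous and additive, $0\leq R(\kappa)\leq h(\mu_\kappa)\leq\|\kappa\|\log|F|$, and
$$|R(\kappa)-R(\kappa')|\leq\|\kappa-\kappa'\|\log|F| .$$
\item If $\theta$ is a u.c.p.\ map into $B$ and $\kappa\circ(\theta\otimes\id)$ is again a coupling, then its rate is at most $R(\kappa)$.
\item $h(\mu_\kappa)-H_1(\kappa)\leq R(\kappa)$, and $h_\psi(\beta)$ is the supremum of the rates of all couplings with marginal $\psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The bounds follow from $0\leq H_n(\kappa)\leq H_n(\mu_\kappa)$. By Lemma \ref{chain}(b), $H_n$ is additive up to an error $\|\kappa+\kappa'\|\log2$ which is independent of $n$. Hence $R$ is additive. The Jordan decomposition $\kappa-\kappa'=\delta_+-\delta_-$ is unique, so $\delta_+$ and $\delta_-$ are couplings. Then $R(\kappa)-R(\kappa')=R(\delta_+)-R(\delta_-)$, which gives the last estimate.

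(2) This follows from (S1).

(3) The inequality holds because $H_n\leq nH_1$. It remains to show that $R(\kappa)\leq h_\psi(\beta)$ when the marginal of $\kappa$ is the state $\psi$. Fix $n\geq2$ and let $F'=F^n\sqcup\{*\}$. For $k\in\Z/n\Z$, define $\theta_k:F^{\Z}\to(F')^{\Z}$ by
$$\theta_k(\omega)_m=\begin{cases}(\omega_m,\dots,\omega_{m+n-1}),&m\equiv k,\\ *,&\text{otherwise.}\end{cases}$$
Then $\kappa^{(n)}(x\otimes f)=\frac1n\sum_k\kappa(x\otimes f\circ\theta_k)$ is a coupling with marginal $\psi$. Its classical system is isomorphic to the product of $\mu_\kappa$ with the rotation of $\Z/n\Z$, so it has entropy $h(\mu_\kappa)$. The family defining $H_1(\kappa^{(n)})$ consists of $(1-\frac1n)\psi$ and the functionals $\frac1n\kappa(\,\cdot\otimes1_w)$, $w\in F^n$. By Lemma \ref{chain}(a),
$$H_1(\kappa^{(n)})=\tfrac1nH_n(\kappa)-\tfrac1n\log\tfrac1n-\big(1-\tfrac1n\big)\log\big(1-\tfrac1n\big).$$
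Now let $n\to\infty$.
\end{proof}

\begin{lemma}\label{typeI}
Let $w$ be a unitary on a Hilbert space $\kk$, and let $\EE$ be an orthonormal basis of its pure point subspace which consists of eigenvectors. Let $\kappa$ be a coupling of $(\BB(\kk)\otimes B,\Ad w\otimes\beta)$ whose restriction to $\BB(\kk)$ is normal. For $v\in\EE$, let $p_v$ be the projection onto $\C v$, and put $\kappa_v(b\otimes f)=\kappa(p_v\otimes b\otimes f)$. Then the $\kappa_v$ are couplings of $(B,\beta)$, and
$$\|\kappa\|=\sum_{v\in\EE}\|\kappa_v\|,\qquad R(\kappa)=\sum_{v\in\EE}R(\kappa_v).$$
\end{lemma}

\begin{proof}
Each $p_v$ commutes with $w$, so $\kappa_v$ is a coupling. The density operator of $\kappa|_{\BB(\kk)}$ is compact and commutes with $w$. It is therefore supported on the pure point subspace, which gives the first identity.

Let $p$ be a finite sum of the $p_v$, and put $\kappa^p=\kappa(p\,\cdot\,p)$. By the first identity, $\kappa^p\to\kappa$ in norm as $p$ increases. There are u.c.p.\ maps in both directions between $\BB(\kk)\otimes B$ and its corner $\BB(p\kk)\otimes B$. One is the compression, and the other is the inclusion, completed by a state times $1-p$. They carry $\kappa^p$ and its restriction to the corner into each other, so these two couplings have the same rate. By Lemma \ref{chain}(c), a further restriction to $B$ changes each $H_n$ by a bounded amount. Thus
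$$R(\kappa^p)=R\Big(\sum_{p_v\leq p}\kappa_v\Big)=\sum_{p_v\leq p}R(\kappa_v),$$
and the lemma follows from Proposition \ref{rate}(1).
\end{proof}

\section{Local entropy}

In this section, $M$ is any von Neumann algebra with a faithful normal state $\phi$ and a $\phi$-preserving automorphism $\alpha$. We show that $h_\psi(\alpha)$ depends linearly on the invariant normal state $\psi$.

Let $M$ act on the GNS space $(H,\xi)$ of $\phi$, with modular conjugation $J$, and put $ux\xi=\alpha(x)\xi$. We use the theory of the standard form \cite[Chapter IX]{Ta}. In particular, $u$ commutes with $J$, and an invariant normal state $\psi$ is the vector state of a vector $\xi_\psi=J\xi_\psi=u\xi_\psi$.

An \emph{eigenoperator} is an element $b\in M$ with $\alpha(b)=cb$ for some scalar $c$ of modulus one. The eigenoperators span a $*$-algebra, and we denote its weak closure by $K$. Let $N\subset K$ be the fixed point algebra. If $b=w|b|$ is the polar decomposition of an eigenoperator, then $|b|\in N$ and $w$ is an eigenoperator. By the mean ergodic theorem, the Ces\`aro averages of $\bar c^{\,n}\alpha^n(x)$ converge strongly. Hence every eigenvector of $u$ is a limit of vectors $b\xi$, where the $b$ are eigenoperators with the same eigenvalue. In particular, the fixed space of $u$ is $[N\xi]$. Since $\alpha$ commutes with the modular group, $N$ and $K$ are invariant under it. Therefore the commutant of $N$ on $[N\xi]$ is the restriction of $JNJ$.

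\begin{definition}
A \emph{process} is a u.c.p.\ map $\Phi:C(\Omega)\to M'$ with $\Phi(\sigma f)=u\Phi(f)u^*$. For an eigenvector $\eta$ of $u$, it defines the coupling
$$\kappa_{\Phi,\eta}(x\otimes f)=\langle x\Phi(f)\eta,\eta\rangle .$$
\end{definition}

Every coupling $\kappa$ whose marginal is a normal state $\psi$ has the form $\kappa_{\Phi,\xi_\psi}$. Indeed, let $p'\in M'$ be the projection onto $[M\xi_\psi]$. For $0\leq f\leq1$ we have $\kappa(\,\cdot\otimes f)\leq\psi$. So there is a unique positive map $\Phi_0:C(\Omega)\to p'M'p'$ with $\kappa(x\otimes f)=\langle x\Phi_0(f)\xi_\psi,\xi_\psi\rangle$, and it is equivariant by uniqueness. Fix a constant sequence $\omega_0\in\Omega$ and take $\Phi(f)=\Phi_0(f)+f(\omega_0)(1-p')$.

\begin{lemma}\label{density}
For every process $\Phi$ there is a unique positive $d_\Phi\in N$ such that
\begin{equation}\label{d}
R(\kappa_{\Phi,\eta})=\langle Jd_\Phi J\eta,\eta\rangle
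\end{equation}
for all eigenvectors $\eta$ of $u$.
\end{lemma}

\begin{proof}
For $\eta,\eta'\in[N\xi]$ we have
$$\kappa_{\Phi,\eta+\eta'}+\kappa_{\Phi,\eta-\eta'}=2\kappa_{\Phi,\eta}+2\kappa_{\Phi,\eta'} .$$
By Proposition \ref{rate}(1), $\eta\mapsto R(\kappa_{\Phi,\eta})$ is a bounded positive quadratic form on $[N\xi]$. By Proposition \ref{rate}(2), it is invariant under the unitaries of $N$. So it is given by a positive operator which commutes with $N$. This proves \eqref{d} on $[N\xi]$ for a unique $d_\Phi$.

Now let $b=w|b|$ be an eigenoperator, and put $\eta=b\xi$ and $\eta_0=|b|\xi$. The u.c.p.\ map $x\mapsto w^*xw+\phi(x)(1-w^*w)$ carries $\kappa_{\Phi,\eta_0}$ to $\kappa_{\Phi,\eta}$. The analogous map with $w^*$ in place of $w$ carries it back. Hence the left side of \eqref{d} is the same for $\eta$ and $\eta_0$. So is the right side, because $Jd_\Phi J$ commutes with $w$. Both sides are continuous on each eigenspace of $u$, and the lemma follows.
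\end{proof}

Let $\D(\alpha)\subset N$ be the set of all $d_\Phi$. Taking $\eta=\xi_\psi$ in \eqref{d} and using Proposition \ref{rate}(3), we get
\begin{equation}\label{sup}
h_\psi(\alpha)=\sup_{d\in\D(\alpha)}\psi(d)
\end{equation}
for every invariant normal state $\psi$.

\begin{lemma}\label{convex}
Let $d_1,\dots,d_m\in\D(\alpha)$, and let $b_1,\dots,b_m$ be eigenoperators with $\sum_kb_k^*b_k\leq1$. Then $\sum_kb_k^*d_kb_k\in\D(\alpha)$.
\end{lemma}

\begin{proof}
Write $d_k=d_{\Phi_k}$ with a common alphabet, and put $b_k'=Jb_kJ$. Then
$$\Phi(f)=\sum_kb_k'^{\,*}\Phi_k(f)b_k'+f(\omega_0)\Big(1-\sum_kb_k'^{\,*}b_k'\Big)$$
is a process. The coupling $\kappa_{\Phi,\eta}$ is the sum of the couplings $\kappa_{\Phi_k,b_k'\eta}$ and of a coupling concentrated at $\omega_0$. The last one has rate zero. By additivity and \eqref{d}, $d_\Phi=\sum_kb_k^*d_kb_k$.
\end{proof}

\begin{definition}
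Let $c_K(q)$ denote the central support in $K$ of a projection $q\in K$. For $t\geq0$, put
$$z_t(\alpha)=\bigvee_{d\in\D(\alpha)}c_K\big(1_{(t,\infty)}(d)\big).$$
\end{definition}

These projections are central in $K$ and belong to $N$. They decrease with $t$, and $z_t(\alpha)=\bigvee_{t'>t}z_{t'}(\alpha)$.

\begin{proposition}\label{local}
For every invariant normal state $\psi$,
$$h_\psi(\alpha)=\int_0^\infty\psi(z_t(\alpha))\,dt .$$
\end{proposition}

\begin{proof}
Write $z_t=z_t(\alpha)$. For $d\in\D(\alpha)$ we have
$$\psi(d)=\int_0^\infty\psi(1_{(t,\infty)}(d))\,dt\leq\int_0^\infty\psi(z_t)\,dt .$$
By \eqref{sup}, this gives one inequality.

For the other, fix $\delta>0$ and $m\geq1$. Put $p_j=z_{j\delta}-z_{(j+1)\delta}$ for $1\leq j<m$, and $p_m=z_{m\delta}$. For each $j$, choose a maximal family of nonzero partial isometries $b$ with the following properties. Each $b$ is an eigenoperator, the projections $b^*b$ are mutually orthogonal and lie under $p_j$, and $bb^*\leq1_{(j\delta,\infty)}(d_b)$ for some $d_b\in\D(\alpha)$.

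We claim that $p=p_j-\sum b^*b$ is zero. If not, then $p\leq z_{j\delta}$ implies that $qKp\neq0$ for some $q=1_{(j\delta,\infty)}(d)$ with $d\in\D(\alpha)$. So $qb_0p\neq0$ for some eigenoperator $b_0$. Since $p,q\in N$, the polar part of $qb_0p$ can be added to the family, which is a contradiction.

For $b$ in the $j$-th family we have $b^*d_bb\geq j\delta\,b^*b$. Apply Lemma \ref{convex} to finite subsets of the union of the $m$ families. By \eqref{sup} and the normality of $\psi$,
$$h_\psi(\alpha)\geq\sum_{j=1}^mj\delta\,\psi(p_j)=\delta\sum_{j=1}^m\psi(z_{j\delta}).$$
Let $m\to\infty$ and then $\delta\to0$.
\end{proof}

The next corollary describes $z_t(\alpha)$ without reference to processes.

\begin{corollary}\label{largest}
Among the invariant central projections $z$ of $K$, the projection $1-z_t(\alpha)$ is the largest one with the following property: $h_\psi(\alpha)\leq t$ for all invariant normal states $\psi$ with $\psi(z)=1$.
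\end{corollary}

\begin{proof}
By Proposition \ref{local}, $1-z_t(\alpha)$ has this property. Suppose that $zz_t(\alpha)\neq0$. Then $p=zz_{t'}(\alpha)\neq0$ for some $t'>t$. The invariant state $\psi=\phi(p\cdot p)/\phi(p)$ satisfies $\psi(z)=1$ and $h_\psi(\alpha)\geq t'$.
\end{proof}

\section{Truncations and induced couplings}

In this section, we return to the free product of Section 2. We fix a coupling $\kappa$ of $(A,\alpha)$ with $\|\kappa\|=1$. In the von Neumann case, $\kappa$ may also be a coupling of $(M,\alpha)$ with normal marginal. By (S4), the numbers $H_n(\kappa)$ can then be computed on $A$.

We first extend $\kappa$ so that it is defined on the truncations $Q_i$. Take any state extension to $\BB(\X)\otimes C(\Omega)$. A weak$^*$ cluster point of its Ces\`aro averages under $\Ad u\otimes\sigma$ is an invariant extension. Let $(\hh,\zeta)$ be its GNS space, and let $U$ be the unitary which implements $\Ad u\otimes\sigma$ and fixes $\zeta$. We omit the symbol for the representation on $\hh$, which need not be normal on $\BB(\X)$.

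By \eqref{Q}, the formula
$$W_i(a\xi_i\otimes\eta)=a\eta\qquad(a\in A_i,\ \eta\in Q_i\hh)$$
defines an isometry $W_i:H_i\otimes Q_i\hh\to\hh$. It intertwines $a\otimes1$, $1\otimes f$ and $u_i\otimes U$ with $a$, $f$ and $U$, where $a\in A_i$ and $f\in C(\Omega)$. Put
$$G_i=W_i(H_i^\circ\otimes Q_i\hh),\qquad Z_i=\hh\ominus\operatorname{ran}W_i,\qquad Z_0=\bigcap_{i\in I}Q_i\hh .$$
Then $(1-Q_i)\hh=G_i\oplus Z_i$, and \eqref{Q} gives
\begin{equation}\label{wold}
\hh=Z_0\oplus\bigoplus_{i\in I}(G_i\oplus Z_i).
\end{equation}
All these subspaces reduce $U$ and $C(\Omega)$, and $Z_i$ reduces $A_i$. Let $\Pi_i$ be the projection onto $Z_i$.

We compare $\hh$ with the space
$$\Y=(\X\otimes\hh)\oplus\bigoplus_{i\in I}\big(\X(r,i)\otimes Z_i\big).$$
The algebra $A$ acts on the first summand through $A\subset\BB(\X)$, and on the $i$-th summand through $A\subset\BB(\X(r,i))\otimes A_i$. We denote this representation by $\pi$. It commutes with the action of $C(\Omega)$ on the second tensor factors, and $\widetilde U=u\otimes U$ implements $\alpha\otimes\sigma$. Let
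$$\iota_0:\hh\to\X\otimes\hh,\qquad\iota_i:Z_i\to\X(r,i)\otimes Z_i$$
be the maps $\eta\mapsto\xi\otimes\eta$.

For $j\in I$, let $\Y_j$ be the closed span of $\iota_jZ_j$ and of all tensors $v\otimes y$, in any summand, for which $v$ is a word with first letter in $H_j^\circ$. Then $\Y=\iota_0\hh\oplus\bigoplus_j\Y_j$. Put $\Y(\ell,j)=\Y\ominus\Y_j$. Prefixing a letter gives identifications
\begin{equation}\label{left}
\Y=\big(H_j\otimes\Y(\ell,j)\big)\oplus\iota_jZ_j,\qquad\Y_j=\big(H_j^\circ\otimes\Y(\ell,j)\big)\oplus\iota_jZ_j,
\end{equation}
in which $\xi_j\otimes y=y$. By \eqref{right}, $A_j$ acts on the first summand of $\Y$ in \eqref{left} through $H_j$, and on the second through $Z_j$.\begin{lemma}\label{isometry}
For $0<s<1$ there are isometries $V_s:\hh\to\Y$ with the following properties.
\begin{enumerate}
\item $V_sU=\widetilde UV_s$, and $V_sf=fV_s$ for $f\in C(\Omega)$.
\item $\|\pi(x)V_s-V_sx\|\to0$ as $s\to1$, for every $x\in A$.
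\item Let $k\geq0$ and $i_1\neq\cdots\neq i_k\neq i$. If $b_j\in A_{i_j}\cap\ker\phi_{i_j}$ and $y\in Z_i$, then
$$V_s^*\big((b_1\xi_{i_1}\otimes\cdots\otimes b_k\xi_{i_k})\otimes y\big)=s^kb_1\cdots b_ky .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the complete metric space of contractions $V:\hh\to\Y$ such that $VQ_j\hh\subset\Y(\ell,j)$ for all $j$. Decompose $\eta=\eta_0+\sum_j(g_j+y_j)$ according to \eqref{wold}, and define
\begin{equation}\label{Gamma}
\Gamma(V)\eta=\iota_0\Big(\eta_0+\sqrt{1-s^2}\sum_jg_j\Big)+\sum_j\iota_jy_j+s\sum_j(1\otimes V)W_j^*g_j .
\end{equation}
Here $(1\otimes V)W_j^*g_j\in H_j^\circ\otimes\Y(\ell,j)$, so the terms are mutually orthogonal. Thus
\begin{equation}\label{norm}
\|\eta\|^2-\|\Gamma(V)\eta\|^2=s^2\sum_j\big(\|g_j\|^2-\|(1\otimes V)W_j^*g_j\|^2\big).
\end{equation}
If $\eta\in Q_j\hh$, then $g_j=y_j=0$ and $\Gamma(V)\eta\in\Y(\ell,j)$. Hence $\Gamma$ maps $\mathcal C$ into itself. Also $\|\Gamma(V)-\Gamma(V')\|\leq s\|V-V'\|$. Let $V=V_s$ be the unique fixed point. By \eqref{norm}, $\|1-V^*V\|\leq s^2\|1-V^*V\|$, so $V$ is an isometry.

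(1) The operators $\widetilde U^*VU$ and $f^*Vf$, for unitary $f\in C(\Omega)$, are also fixed points of $\Gamma$ in $\mathcal C$. They are therefore equal to $V$.

(2) Fix $j$. Define $V':\hh\to\Y$ by $V'W_j=1\otimes V$ on $H_j\otimes Q_j\hh$ and $V'=\iota_j$ on $Z_j$. By \eqref{left}, $V'$ intertwines the actions of $A_j$. It agrees with $V$ on $Q_j\hh$ and on $Z_j$. For $g\in G_j$,
$$(V-V')g=\sqrt{1-s^2}\,\iota_0g-(1-s)(1\otimes V)W_j^*g,$$
and this vector has squared norm $2(1-s)\|g\|^2$. Hence
$$\|\pi(a)V-Va\|\leq2\sqrt{2(1-s)}\,\|a\|\qquad(a\in A_j).$$
The elements $x$ which satisfy (2) form a closed subalgebra of $A$, so (2) holds on $A$.

(3) From \eqref{Gamma} we read off
$$V^*\iota_iy=y\quad(y\in Z_i),\qquad V^*(h\otimes y')=sW_j(h\otimes Q_jV^*y')$$
for $h\in H_j^\circ$ and $y'\in\Y(\ell,j)$. We argue by induction on $k$. The vector $b_2\cdots b_ky$ lies in $G_{i_2}$, or in $Z_i$ if $k=1$. In both cases it lies in $Q_{i_1}\hh$. Thus $W_{i_1}(b_1\xi_{i_1}\otimes b_2\cdots b_ky)=b_1\cdots b_ky$, and this vector lies in $G_{i_1}$.
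\end{proof}

For $v\in\X(r,i)$, define $y^s_i(v)\in Z_i$ by
$$\langle y^s_i(v),y\rangle=\langle V_s\zeta,v\otimes y\rangle\qquad(y\in Z_i).$$
The map $v\mapsto y^s_i(v)$ is bounded and conjugate linear. By Lemma \ref{isometry}(3),
\begin{equation}\label{y}
y^s_i(b_1\xi_{i_1}\otimes\cdots\otimes b_k\xi_{i_k})=s^k\,\Pi_i(b_1\cdots b_k)^*\zeta .
\end{equation}
Let $\EE_i$ be an orthonormal basis of eigenvectors for the pure point subspace of $u$ on $\X(r,i)$. For $v\in\EE_i$, let $\kappa^s_{i,v}$ be the vector functional of $y^s_i(v)$ on $A_i\otimes C(\Omega)$.

\begin{proposition}\label{reduction}
Each $\kappa^s_{i,v}$ is a coupling of $(A_i,\alpha_i)$. Moreover, $\sum_{i,v}\|\kappa^s_{i,v}\|\leq1$ and
$$h(\mu_\kappa)-H_1(\kappa)\leq\liminf_{s\to1}\ \sum_{i\in I}\sum_{v\in\EE_i}R(\kappa^s_{i,v}).$$
\end{proposition}

\begin{proof}
Let $\kappa^s$ be the vector state of $V_s\zeta$ on $A\otimes C(\Omega)$. By Lemma \ref{isometry}, $\kappa^s$ is a coupling, $\mu_{\kappa^s}=\mu_\kappa$, and $\kappa^s\to\kappa$ in the weak$^*$ topology. Since $H_1$ is upper semicontinuous,
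$$h(\mu_\kappa)-H_1(\kappa)\leq\liminf_{s\to1}\big(h(\mu_{\kappa^s})-H_1(\kappa^s)\big)\leq\liminf_{s\to1}R(\kappa^s).$$

The summands of $\Y$ give a norm convergent decomposition $\kappa^s=\kappa^s_0+\sum_i\kappa^s_i$ into couplings. By Proposition \ref{rate}(1), the rates add. The coupling $\kappa^s_0$ is the restriction of a coupling of $\BB(\X)$ which is normal on $\BB(\X)$. Couplings of $\C$ have rate zero, so $R(\kappa^s_0)=0$ by Proposition \ref{rate}(2) and Lemma \ref{typeI}. Similarly, $\kappa^s_i$ is the restriction of a coupling of $\BB(\X(r,i))\otimes A_i$ which is normal on the first factor. Its components in Lemma \ref{typeI} are the $\kappa^s_{i,v}$. Thus
$$R(\kappa^s_i)\leq\sum_{v\in\EE_i}R(\kappa^s_{i,v}),\qquad\|\kappa^s_i\|=\sum_{v\in\EE_i}\|\kappa^s_{i,v}\| . \qedhere$$
\end{proof}

\section{The entropy of a free product}

In this section, we are in the von Neumann case. We write $K,N$ for the algebras of Section 4 associated with $(M,\alpha)$, and $K_i,N_i$ for those associated with $(M_i,\alpha_i)$. Our goal is the following theorem.

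\begin{theorem}\label{Main}
Let $(M_i,\phi_i)_{i\in I}$ be von Neumann algebras with faithful normal states, and let $\alpha_i$ be a $\phi_i$-preserving automorphism of $M_i$. Let $(M,\phi,\alpha)$ be their free product. Then $K$ is generated by the algebras $K_i$, and
$$z_t(\alpha)=c_K\Big(\bigvee_{i\in I}z_t(\alpha_i)\Big)\qquad(t\geq0).$$
Consequently, for $\psi=\phi$ and for every other $\alpha$-invariant normal state $\psi$ on $M$,
$$h_\psi(\alpha)=\int_0^\infty\psi\Big(c_K\Big(\bigvee_{i\in I}z_t(\alpha_i)\Big)\Big)\,dt .$$
\end{theorem}

Let us call $b_1\xi_{i_1}\otimes\cdots\otimes b_k\xi_{i_k}$ an \emph{eigenword} if $i_1\neq\cdots\neq i_k$ and each $b_j\in M_{i_j}$ is an eigenoperator with $\phi_{i_j}(b_j)=0$. We regard $\xi$ as the empty eigenword.

\begin{lemma}\label{words}
The pure point subspaces of $u$ on $\X$ and on $\X(r,i)$ are the closed spans of the eigenwords which they contain. The algebra $K$ is generated by the $K_i$.
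\end{lemma}

\begin{proof}
A convolution of measures on the circle has no atoms if one of the measures has none. So the pure point subspace of a finite tensor product of unitaries is the tensor product of their pure point subspaces. Together with the description of the eigenvectors in Section 4, this proves the first statement.

Let $L\subset K$ be the von Neumann algebra generated by the $K_i$. By the first statement, $K\xi\subset[L\xi]$. Since $L$ is invariant under the modular group, there is a $\phi$-preserving conditional expectation $E:M\to L$. For $x\in K$ we get $E(x)\xi=x\xi$, and so $x\in L$.
\end{proof}

The lower bound is obtained by moving a process into a right face.

\begin{lemma}\label{lower}
$\D(\alpha_i)\subset\D(\alpha)$ for every $i\in I$.
\end{lemma}

\begin{proof}
Let $\Phi$ be a process for $(M_i,\alpha_i)$. Then $\Psi=\rho_i\circ\Phi$ is a process for $(M,\alpha)$. Let $\eta\in\X=\X(r,i)\otimes H_i$ be fixed by $u$. The formula $x\otimes f\mapsto\langle x\Psi(f)\eta,\eta\rangle$ defines a coupling of $\BB(\X(r,i))\otimes M_i$ which is normal on the first factor. By Lemma \ref{typeI}, we can write $\eta=\sum_{v\in\EE_i}v\otimes\eta_v$, and each nonzero $\eta_v$ is an eigenvector of $u_i$. By (S4), the rate of $\kappa_{\Psi,\eta}$ can be computed on $A\subset\BB(\X(r,i))\otimes M_i$. Proposition \ref{rate}(2) and Lemmas \ref{typeI} and \ref{density} give
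\begin{align*}
\langle Jd_\Psi J\eta,\eta\rangle=R(\kappa_{\Psi,\eta})&\leq\sum_vR(\kappa_{\Phi,\eta_v})=\sum_v\langle J_id_\Phi J_i\eta_v,\eta_v\rangle\\
&=\langle\rho_i(J_id_\Phi J_i)\eta,\eta\rangle=\langle Jd_\Phi J\eta,\eta\rangle .
\end{align*}
Since $d_\Phi\in N_i\subset N$, this means that $d_\Psi\leq d_\Phi$.

On the other hand, the restriction of $\kappa_{\Psi,\xi}$ to $M_i$ is $\kappa_{\Phi,\xi_i}$. By Proposition \ref{rate}(2), $\phi(d_\Psi)\geq\phi(d_\Phi)$. As $\phi$ is faithful, $d_\Phi=d_\Psi\in\D(\alpha)$.
\end{proof}

The upper bound comes from the truncations.

\begin{lemma}\label{upper}
Let $z$ be an invariant central projection of $K$ such that $zz_t(\alpha_i)=0$ for all $i$. Then $h_\psi(\alpha)\leq t$ for every invariant normal state $\psi$ with $\psi(z)=1$.
\end{lemma}

\begin{proof}
Let $\kappa$ be a coupling with marginal $\psi$, and apply the construction of Section 5. Fix $i$ and $s$, and put $q=z_t(\alpha_i)$. Let $Z_i'$ be the set of those $y\in Z_i$ whose vector functional on $M_i$ is normal and vanishes at $q$. This is a closed subspace of $Z_i$.

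Let $v=b_1\xi_{i_1}\otimes\cdots\otimes b_k\xi_{i_k}\in\X(r,i)$ be an eigenword, and put $b=b_1\cdots b_k\in K$. The projection $\Pi_i$ commutes with $M_i$. So for $0\leq a\in M_i$, formula \eqref{y} gives
$$\langle a\,y^s_i(v),y^s_i(v)\rangle\leq\langle ab^*\zeta,b^*\zeta\rangle=\psi(bab^*).$$
The right side is a normal functional of $a$. It vanishes at $q$, because
$$\psi(bqb^*)=\psi(zbqb^*)=\psi(bzqb^*)=0 .$$
Thus $y^s_i(v)\in Z_i'$. By Lemma \ref{words} and continuity, the same holds for every $v\in\EE_i$.

Hence the marginal of $\kappa^s_{i,v}$ is an invariant normal functional on $M_i$ which vanishes at $z_t(\alpha_i)$. By Corollary \ref{largest} and Proposition \ref{rate}(3), $R(\kappa^s_{i,v})\leq t\|\kappa^s_{i,v}\|$. Now Proposition \ref{reduction} gives $h(\mu_\kappa)-H_1(\kappa)\leq t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The statement about $K$ is in Lemma \ref{words}. Put $c=c_K(\bigvee_iz_t(\alpha_i))$. For a projection $q\in K_i$ we have $c_{K_i}(q)\leq c_K(q)$. So Lemma \ref{lower} gives $z_t(\alpha_i)\leq z_t(\alpha)$ for all $i$. Since $z_t(\alpha)$ is central in $K$, we get $c\leq z_t(\alpha)$.

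Conversely, Lemma \ref{upper} applies to $z=1-c$. By Corollary \ref{largest}, $1-c\leq1-z_t(\alpha)$. Thus $z_t(\alpha)=c$, and the integral formula follows from Proposition \ref{local}.
\end{proof}

\section{Applications and counterexamples}

In this section, we determine what remains of formula \eqref{question}. Except in Theorem \ref{Cstar}, the assumptions are those of Theorem \ref{Main}.

\begin{theorem}\label{ergodic}
If every $\alpha_i$ is ergodic, then
$$h_\phi(\alpha)=\sup_ih_{\phi_i}(\alpha_i).$$
If in addition every $M_i$ is injective, then also $\hc_\phi(\alpha)=\sup_i\hc_{\phi_i}(\alpha_i)$.
\end{theorem}

\begin{proof}
Since $N_i=\C$, each $z_t(\alpha_i)$ is $0$ or $1$. By Proposition \ref{local}, it is $1$ exactly when $t<h_{\phi_i}(\alpha_i)$. The first formula now follows from Theorem \ref{Main}. For injective factors, (E1) and (E2) give
$$\sup_i\hc_{\phi_i}(\alpha_i)\leq\hc_\phi(\alpha)\leq h_\phi(\alpha)=\sup_ih_{\phi_i}(\alpha_i)=\sup_i\hc_{\phi_i}(\alpha_i). \qedhere$$
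\end{proof}

Without ergodicity, the maximum formula survives for a different invariant. Let $\widehat h(\alpha)$ be the supremum of $h_\psi(\alpha)$ over all invariant normal states $\psi$.

\begin{corollary}\label{hat}
We always have $\widehat h(\alpha)=\sup_i\widehat h(\alpha_i)$. If $K$ is a factor, then $h_\phi(\alpha)=\sup_i\widehat h(\alpha_i)$.
\end{corollary}

\begin{proof}
By Corollary \ref{largest} with $z=1$, we have $\widehat h(\alpha)\leq t$ if and only if $z_t(\alpha)=0$. The same holds for each $\alpha_i$. By Theorem \ref{Main}, $z_t(\alpha)=0$ if and only if all $z_t(\alpha_i)$ vanish. If $K$ is a factor, then every nonzero $z_t(\alpha)$ equals $1$.
\end{proof}

The next corollary extends Choda's theorem \cite{Ch}, for faithful normal states, from the free shift to all weakly mixing automorphisms.

\begin{corollary}
Let $I=\{1,2\}$ and $K_1=\C$, and put $h_1=h_{\phi_1}(\alpha_1)$. Then
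$$h_\phi(\alpha_1*\alpha_2)=h_1+\int_{h_1}^\infty\phi_2(z_t(\alpha_2))\,dt .$$
In particular, $h_\phi(\alpha_1*\alpha_2)=h_{\phi_2}(\alpha_2)$ if $h_1=0$.
\end{corollary}

\begin{proof}
Here $K=K_2$. So $z_t(\alpha)=1$ for $t<h_1$, and $z_t(\alpha)=z_t(\alpha_2)$ for $t\geq h_1$.
\end{proof}

The construction of Section 5 also gives a counterpart of the theorem of \cite{BDS} for $C^*$-algebras which need not be exact.

\begin{theorem}\label{Cstar}
Let $(A,\alpha)$ be the reduced free product of Section 2. Then
$$\sup_\psi h_\psi(\alpha)=\sup_i\sup_\omega h_\omega(\alpha_i),$$
where $\psi$ and $\omega$ run over all invariant states on $A$ and $A_i$ respectively. If the $A_i$ are nuclear, then the same formula holds for $\hc$.
\end{theorem}

\begin{proof}
Let $t$ be the right side. Every coupling $\kappa'$ of a factor satisfies $R(\kappa')\leq t\|\kappa'\|$. So $h_\psi(\alpha)\leq t$ by Proposition \ref{reduction}. Conversely, if $\kappa'$ is a coupling of $(A_i,\alpha_i)$, then $\kappa'\circ(E_i\otimes\id)$ is a coupling of $(A,\alpha)$ which restricts to $\kappa'$. By Proposition \ref{rate}, $h_{\omega\circ E_i}(\alpha)\geq h_\omega(\alpha_i)$. The statement for $\hc$ follows from (E1) and (E2), as in Theorem \ref{ergodic}.
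\end{proof}

Finally, we show that ergodicity cannot be dropped from Theorem \ref{ergodic}, for either entropy. In both examples, $M_2=L^\infty[0,1]$ with Lebesgue measure and $\alpha_2=\id$.

\begin{example}\label{ex}
Let $T$ be an ergodic automorphism of a standard probability space $X$, with entropy $0<h(T)<\infty$, and let $n\geq2$. Take $M_1=L^\infty(X)\oplus\C$ with weights $\frac1n$ and $1-\frac1n$, and $\alpha_1=T\oplus\id$. By (E3), the right side of \eqref{question} is $h(T)/n$.

Let $p=1\oplus0$. The algebra generated by $p$ and $M_2$ is a $\mathrm{II}_1$ factor by \cite{Dy1}, and it is fixed pointwise by $\alpha$. It contains partial isometries $b_1,\dots,b_n$ with $b_k^*b_k=p$ and $\sum_kb_kb_k^*=1$. The map $f\mapsto\sum_kb_kfb_k^*$ is a unital, trace preserving and equivariant embedding of $L^\infty(X)$ into $M$. Hence $\hc_\phi(\alpha)\geq h(T)$ by (E2) and (E3). By Corollary \ref{hat}, $h_\phi(\alpha)\leq\widehat h(\alpha_1)=h(T)$. Therefore
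$$\hc_\phi(\alpha_1*\id)=h_\phi(\alpha_1*\id)=n\,h_{\phi_1}(\alpha_1).$$
\end{example}

\begin{example}
For $k\geq1$, let $T_k$ be an ergodic automorphism of a standard probability space $X_k$, with entropy $k$. Take $M_1=\bigoplus_kL^\infty(X_k)$ with weights $2^{-k}$, and $\alpha_1=\bigoplus_kT_k$. Then $h_{\phi_1}(\alpha_1)=\sum_kk2^{-k}=2$. The argument of Example \ref{ex}, with $n=2^k$ and with $p$ the unit of $L^\infty(X_k)$, gives $\hc_\phi(\alpha)\geq k$ for every $k$. Thus $\alpha_1*\id$ has infinite entropy in both senses, although its factors have entropies $2$ and $0$.
\end{example}

\end{document}
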